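\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Log}{\operatorname{Log}}

\title[Nilpotent groups and Lie rings among semi-abelian varieties]{A characterization of nilpotent groups and Lie rings among semi-abelian varieties}
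\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lower central factors of a free group, and those of a free Lie ring, are free abelian groups whose ranks are given by Witt's formula. We prove a converse for arbitrary semi-abelian varieties: if the free algebras satisfy Witt's formula, then at each prime the theory of the nilpotent algebras is either that of groups or that of Lie rings. The choices at different primes are independent, and together they determine the category of nilpotent algebras. In the algebraically coherent case, this category is thus recovered, up to a set of primes, from Galois groups relative to the Birkhoff subcategories of $n$-nilpotent objects. The result follows from a complete classification in each finite class: the $c$-nilpotent semi-abelian varieties satisfying Witt's formula up to degree $c$ correspond to the families $(a_p)\in\prod_{p\le c}\F_p$ such that $a_p^2=a_p$ whenever $2p\le c$. These varieties are constructed from formal group laws, and all of them are algebraically coherent.
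\end{abstract}

\maketitle

\section{Introduction}

To each Birkhoff subcategory of a semi-abelian variety, the Galois theory of Janelidze and Kelly \cite{JK94} attaches a class of central extensions, and with it Galois groups which are computed by a Hopf formula \cite{Jan08}. For the subcategory of $n$-nilpotent objects, Gran, Gray and Volpe \cite{GGV} have recently shown that a single commutator condition describes the central extensions in all algebraically coherent semi-abelian categories; the case of groups is due to Everaert and Gran \cite{EG}. One may then ask how much of the category these Galois theories remember. The simplest Galois groups, those of the free abelian objects, are the factors $\Gamma_n(F_k)/\Gamma_{n+1}(F_k)$ of the lower central series of the free objects $F_k$. By the theorems of Magnus \cite{Mag} and Witt \cite{Witt}, for groups as well as for Lie rings these factors are free abelian of rank
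\[
  W(k,n)\;=\;\frac1n\sum_{e\mid n}\mu(e)\,k^{n/e}.
\]
We shall say that a semi-abelian variety with this property \emph{satisfies Witt's formula}. The condition mentions no operation and no identity.

The special position of groups and Lie algebras among semi-abelian categories has mostly been studied within a fixed signature. Algebraic exponentiation singles out Lie algebras among the varieties of non-associative algebras \cite{GMVdL}, and all groups among the non-abelian varieties of groups \cite{LACC}. For arbitrary signatures, Jibladze and Pirashvili \cite{JP} showed that nilpotent Mal'tsev theories are iterated linear extensions of abelian ones, and the two-step nilpotent varieties are described by square rings \cite{BHP,GHVdL}. These results do not say which towers of extensions exist with prescribed layers. For the layers of the theory of groups, we are not aware of an earlier answer beyond class two.

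This paper gives the answer in every class. We show that the categories of nilpotent algebras of the semi-abelian varieties satisfying Witt's formula are classified by the \emph{sets of primes} $\pi$ (Theorem~\ref{thm:main}). The set of all primes gives the nilpotent groups, and the empty set the nilpotent Lie rings. In general, put
\[
  \ell(X)\;=\;\sum_{n\text{ a $\pi$-number}}\frac{X^n}{n}.
\]
The operations of the theory attached to $\pi$ are then the non-commutative power series $z(X_1,\dots,X_k)$, with integer coefficients and no constant term, such that $\ell(z)$ is a Lie series in $\ell(X_1),\dots,\ell(X_k)$. At the primes in $\pi$ this is the theory of groups, and at the other primes it is the theory of Lie rings (Remark~\ref{rem:local}).

We first treat a fixed nilpotency class $c$, where more varieties appear (Theorem~\ref{thm:class}). Each prime $p\le c$ contributes an invariant $a_p\in\F_p$, which is arbitrary as long as $c<2p$ and is forced to be $0$ or $1$ from class $2p$ on. The number of $c$-nilpotent semi-abelian varieties satisfying Witt's formula up to degree $c$ is therefore
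\begin{equation}\label{eq:count}
  \prod_{p\le c/2}2\;\cdot\prod_{c/2<p\le c}p ,
\end{equation}
that is, $2,6,6,30,20,140$ for $c=2,\dots,7$.

The proof has three ingredients. The first is an embedding of the theory in that of rational Lie algebras (Section~\ref{sec:forms}). The principle of such a linearization goes back to Mal'tsev \cite{Mal} and Lazard \cite{Laz54,Laz55}. It was developed for operads in \cite{Fre} and for loops in \cite{MPS}, and its extension to semi-abelian categories is a programme of M.~Hartl. We give a direct argument for the case we need. The second ingredient is a computation of the possible differences between two integral theories (Section~\ref{sec:comparison}). It combines the idea of Pirashvili's vanishing lemma \cite{Pir} with a non-commutative version of Lazard's comparison lemma for formal group laws \cite{Laz55b}. The third is the use of Honda's formal group laws \cite{Hon}. They provide the examples, with $a_p$ as Hasse invariant, and their Verschiebung provides the obstruction in degree $2p$ (Section~\ref{sec:class}).

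In the last section we deduce that nilpotent groups and nilpotent Lie rings are each characterized by Witt's formula together with a condition on $p$-th powers (Corollary~\ref{cor:groups}). We also determine which of the varieties have a group operation. One of class three already has none, although, like all the varieties of Theorem~\ref{thm:class}, it is algebraically coherent.

\section{Preliminaries}

\subsection{Semi-abelian varieties and clones}

Varieties are finitary and one-sorted, with any number of operations. A variety $\V$ is \emph{semi-abelian} \cite{JMT} when it has a unique constant $0$ and is protomodular. It then has a Mal'tsev term $m$, and the terms $s(x,y)=m(x,0,y)$ and $d(x,y)=m(x,y,0)$ satisfy
\[
  s(x,0)=x=s(0,x),\qquad d(x,x)=0,\qquad d(x,0)=x.
\]
On an abelian algebra they are the addition and the subtraction. We write $s(x_1,\dots,x_k)$ for an iterate of $s$. In the other direction, a variety with a unique constant is semi-abelian as soon as it has binary terms with $d(x,x)=0$ and $s(d(x,y),y)=x$ \cite{BJ}.

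We denote by $F(X)$ the free algebra on $X$, and by $F_k$ the one on $x_1,\dots,x_k$. The \emph{clone} of $\V$ consists of the sets $F_k$ for $k\ge0$, the variables, and the substitution maps $F_l\times F_k^l\to F_k$. Every abstract clone is the clone of a variety. Morphisms of clones correspond, contravariantly, to functors commuting with the forgetful functors. Varieties with isomorphic clones are called \emph{term equivalent}.

\subsection{The Huq commutator and the lower central series}

For $A$ in a semi-abelian variety $\V$ we put $\Gamma_1(A)=A$ and $\Gamma_{n+1}(A)=[\Gamma_n(A),A]$, using the Huq commutator, and we consider the abelian algebras
\[
  M_n(A)\;=\;\Gamma_n(A)/\Gamma_{n+1}(A).
\]
The algebras with $\Gamma_{c+1}(A)=0$ form the subvariety $\Nil_c(\V)$. We shall use two standard facts about a normal subalgebra $K$ of $A$.
\begin{itemize}
\item[(C1)] The commutator $[K,A]$ is the set of values $w(a,b)$, where $a$ is a tuple in $K$, $b$ is a tuple in $A$, and $w(X,Y)$ is a term such that $w(X,0)=0=w(0,Y)$.
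\item[(C2)] If $[K,A]=0$, then $K$ is abelian, and $(m,a)\mapsto m+a:=s(m,a)$ is a homomorphism $K\times A\to A$. It is a free action of the group $K$, whose orbits are the fibres of $A\to A/K$.
\end{itemize}
The first holds because $[K,A]$ is also the Higgins commutator, and co-smash products preserve surjections \cite{MM10,HVdL}. For the second see \cite{BB}. By (C1), homomorphisms map $\Gamma_n$ into $\Gamma_n$, and surjective ones map it onto $\Gamma_n$.

\subsection{Free Lie rings and formal group laws}

Let $\As_n(k)$ be the part of degree $n$ of the free associative ring $\Z\langle x_1,\dots,x_k\rangle$, and let $\Lie_n(k)\subseteq\As_n(k)$ be that of the free Lie ring. The group $\Lie_n(k)$ has rank $W(k,n)$ and is spanned by the left-normed brackets, and $\As_n(k)/\Lie_n(k)$ is free abelian \cite{Reu}. For $c\le\infty$ consider
\[
  \LL_c(k)=\prod_{1\le n\le c}\Lie_n(k)\otimes\Q\;\subseteq\;\A_c(k)=\prod_{0\le n\le c}\As_n(k)\otimes\Q ,
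\]
where products of degree greater than $c$ are zero. Under substitution $\LL_c$ is a clone; for finite $c$ it is that of the $c$-nilpotent Lie algebras over $\Q$.

We write $w_n$ for the component of degree $n$ of $w$, and $\bar w=\sum_i\bar w_ix_i$ for its linear part. The notation $w\equiv_nw'$ means that $w$ and $w'$ agree in all degrees less than $n$. Let $n\ge2$. For series without constant term, if $w\equiv_nw'$ and $u^i\equiv_nv^i$ for all $i$, then $w(u)\equiv_nw'(v)$ and
\begin{equation}\label{eq:variation}
  \bigl(w(u)-w'(v)\bigr)_n\;=\;(w_n-w'_n)(\bar u^1,\dots,\bar u^l)+\sum_i\bar w_i\,(u^i_n-v^i_n).
\end{equation}
For $\lambda\in\Q$, the formula $\sigma_\lambda w=\sum_n\lambda^{n-1}w_n$ defines an endomorphism of the clone $\LL_c$.

Given an integer $a_p$ for each prime $p$, let $a(n)$ be the completely multiplicative function with $a(p)=a_p$, and put
\begin{equation}\label{eq:log}
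  \ell(X)=\sum_{n\ge1}\frac{a(n)}{n}X^n .
\end{equation}
The series $\ell(X)-\frac{a_p}{p}\ell(X^p)$ has its coefficients in $\Zp$. The functional equation lemma \cite[\S2.2]{Haz} (see also \cite{Hon}) therefore gives the following.

\begin{lemma}\label{lem:honda}
The series $G(X,Y)=\ell^{-1}(\ell(X)+\ell(Y))$ has integer coefficients. If $a_p=0$, then $\ell(X)\in\Zp[[X]]$; if $a_p=1$, then $\exp\ell(X)\in\Zp[[X]]$.
\end{lemma}

Here $\ell^{-1}$ is the inverse for composition. Note that $\ell$ and $\ell^{-1}$ are $p$-integral in degrees less than $p$, and that their coefficients in degree $p$ are congruent modulo $\Zp$ to $a_p/p$ and $-a_p/p$, respectively.

\section{Galois groups and Witt's formula}

\begin{definition}
A semi-abelian variety $\V$ \emph{satisfies Witt's formula} when the abelian group $M_n(F_k)$ is free of rank $W(k,n)$ for all $k,n\ge1$. It is a \emph{Witt variety of class $c$} when $\V=\Nil_c(\V)$ and this condition holds for all $k\geq 1$ and all $n\le c$.
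\end{definition}

Thus $\V$ satisfies Witt's formula exactly when each $\Nil_c(\V)$ is a Witt variety of class $c$. In the algebraically coherent case, the condition is one on Galois groups.

\begin{proposition}\label{prop:galois}
In an algebraically coherent semi-abelian variety $\V$, the Galois group of $F_k/\Gamma_2(F_k)$ relative to $\Nil_n(\V)$, for $n\geq 1$, is $M_{n+1}(F_k)$.
\end{proposition}

\begin{proof}
For $B=F/K$ with $F$ free, the Hopf formula \cite{EVdL,Jan08} gives the Galois group as $(K\wedge\Gamma_{n+1}(F))/N$, where $N\le K$ is the least normal subalgebra of $F$ for which $F/N\to B$ is central relative to $\Nil_n(\V)$. By \cite[Theorem~5.2]{GGV}, $N=[\dots[[K,F],F],\dots,F]$, with $n$ occurrences of $F$. For $K=\Gamma_2(F)$ this is $\Gamma_{n+2}(F)$.
\end{proof}

From now on algebraic coherence is not assumed. Let $\V$ be a Witt variety of class $c$. Since $W(1,n)=0$ for $n\ge2$, the algebra $F_1$ is abelian. It is then a unital ring under substitution, with infinite cyclic additive group, and so it is $\Z$. Hence the unary terms are the multiples $jx$, with $j\in\Z$, and the abelian algebras of $\V$ are just the abelian groups. For $w\in F_k$ we define $\bar w_i\in\Z$ by $w(0,\dots,x_i,\dots,0)=\bar w_ix_i$.

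For a finite set $X$ and $x\in X$, let $e_x$ be the endomorphism of $F(X)$ sending $x$ to $0$ and fixing the other variables. These commuting idempotents give a decomposition
\[
  M_n(F(X))\;=\;\bigoplus_{S\subseteq X}M_n[S],
\]
where $M_n[S]$ is killed by $e_x$ for $x\in S$ and fixed by $e_x$ for $x\notin S$. As $F(S)$ is a retract of $F(X)$, the free abelian group $M_n[S]$ only depends on $S$. Calling its rank $r_n(|S|)$, we have $W(k,n)=\sum_j\binom kj r_n(j)$ for $n\le c$. The left-hand side is a polynomial in $k$ with leading term $k^n/n$, so that
\begin{equation}\label{eq:cross}
  M_n[S]=0\quad\text{for }|S|>n,\qquad r_n(n)=(n-1)!\,.
\end{equation}

\begin{lemma}\label{lem:degree}
In a Witt variety of class $c$ the following hold.
\begin{enumerate}
\item If a term $w\in F(X)$ becomes $0$ whenever any one of $n$ pairwise disjoint sets of variables is replaced by zeros, then $w\in\Gamma_n(F(X))$.
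\item The endomorphism $\psi_j\colon x_i\mapsto jx_i$ of $F_k$ acts on $M_n(F_k)$ as multiplication by $j^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $w\in\Gamma_j(F(X))$ with $j<n$. Its class in $M_j(F(X))$ has components only in those $M_j[S]$ for which $S$ meets all $n$ sets. It is zero by \eqref{eq:cross}, so $w\in\Gamma_{j+1}(F(X))$.

(2) By (C1) and induction, each element of $\Gamma_n(F_k)$ is a value of a term as in (1). The class of such a term in $M_n$ has components only in the $M_n[S]$ with $|S|=n$. Hence $M_n(F_k)$ is generated by the elements $u(v^1,\dots,v^n)$, with $u\in M_n[\{y_1,\dots,y_n\}]$ and $v^i\in F_k$.

For $v\in F_k$, the element $u(v,y_2,\dots,y_n)$ can only have components at the sets $\{x_i,y_2,\dots,y_n\}$, again by \eqref{eq:cross}. Each of these is obtained by sending the other $x$'s to $0$, and so
\[
  u(v,y_2,\dots,y_n)=\sum_iu(\bar v_ix_i,y_2,\dots,y_n).
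\]
Taking $v=s(jx_1,j'x_2)$ and then identifying $x_1$ with $x_2$, we see that $j\mapsto u(jx,y_2,\dots,y_n)$ is additive. The same applies to the other arguments. Thus $u(v^1,\dots,v^n)$ is a multilinear function of $\bar v^1,\dots,\bar v^n$, and (2) follows.
\end{proof}

\section{Integral forms of the theory of Lie algebras}\label{sec:forms}

The only Witt variety of class one is that of abelian groups, so we assume $c\ge2$ from now on.

\begin{definition}
Let $R$ be a subring of $\Q$. An \emph{$R$-form of class $c$} is a subclone $T$ of $\LL_c$, containing $0$, such that
\[
  \{\,w'_n-w_n\mid w'\in T(k),\ w'\equiv_nw\,\}\;=\;\Lie_n(k)\otimes R
\]
for all $w\in T(k)$ and $1\le n\le c$. For $c=\infty$ we also require $T(k)$ to be closed for the topology defined by the degree. A $\Z$-form is simply called a \emph{form}. We put $T^{\ge n}(k)=\{w\in T(k)\mid w\equiv_n0\}$.
\end{definition}

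The Lie polynomials with integer coefficients are a form, and by the theorems of Magnus and Witt so are the logarithms of the group words in the $e^{x_i}$, for finite $c$. Truncations of forms are forms. This section is devoted to the following result.

\begin{proposition}\label{prop:forms}
For finite $c$, a variety is a Witt variety of class $c$ if and only if its clone is isomorphic to a form of class $c$.
\end{proposition}

We begin with the easier implication, which we also need for $c=\infty$.

\begin{lemma}\label{lem:form}
Let $T$ be a form of class $c\le\infty$. There are $s,d,\kappa\in T(2)$ with leading terms $x+y$, $x-y$ and $[x,y]$, such that $s(d(x,y),y)=x$. For $n\ge1$, every $w\in T^{\ge n+1}(k)$ can be written as
\begin{equation}\label{eq:width}
  w=s\bigl(\kappa(u^1,x_1),\dots,\kappa(u^k,x_k)\bigr),\qquad u^i\in T^{\ge n}(k).
\end{equation}
The variety with clone $T$ is semi-abelian, and in it $\Gamma_n(F_k)=T^{\ge n}(k)$ for all $n$, and $M_n(F_k)\cong\Lie_n(k)$ for $n\le c$.
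\end{lemma}

\begin{proof}
Choose $s$, $d$ and $\kappa$ with the given leading terms. If $s(d,y)\equiv_jx$, with $j\geq 2$, then the difference in degree $j$ lies in $\Lie_j(2)$, and by \eqref{eq:variation} it can be removed by changing $d$, within $T$, in degrees $\ge j$. Doing so for $j=2,3,\dots$ gives $s(d,y)=x$. Since $\LL_c(1)=\Q x$, we automatically have $s(x,0)=s(0,x)=d(x,0)=x$ and $d(x,x)=\kappa(x,0)=\kappa(0,x)=0$. As $T(0)=\{0\}$, the variety is semi-abelian.

For \eqref{eq:width}, start with $u^i=0$. Suppose that the equality holds in degrees less than $j$, where $j\ge n+1$. The difference in degree $j$ belongs to $\Lie_j(k)=\sum_i[\Lie_{j-1}(k),x_i]$, and can be removed by changing the $u^i$ in degrees $\ge j-1$. This process terminates or converges.

By (C1) and induction, $\Gamma_n(F_k)\subseteq T^{\ge n}(k)$, and \eqref{eq:width} gives the reverse inclusion. Finally, $w\mapsto w_n$ is a surjective homomorphism from $T^{\ge n}(k)$ to $\Lie_n(k)$, on which operations act through their linear parts, and its kernel is $T^{\ge n+1}(k)$.
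\end{proof}

For the other implication, fix a Witt variety of finite class $c$. We shall introduce polynomial coordinates on its free algebras, using cubes of the kind familiar from the theory of higher commutators \cite{Bul}.

An \emph{$r$-cube} in an algebra $A$ is a map $q\colon\{0,1\}^r\to A$ of the form
\[
  q(\varepsilon)=w(b,\varepsilon_1a^1,\dots,\varepsilon_ra^r),
\]
where $w$ is a term, $b,a^1,\dots,a^r$ are tuples in $A$, and $\varepsilon_ia^i$ stands for $a^i$ or for a tuple of zeros. Call a map between algebras \emph{cubical} when it sends cubes to cubes. Homomorphisms and constant maps are cubical, and so is the result of applying a term operation to cubical maps.

A function $f\colon A\to\Q$ has \emph{degree $\le e$} when the alternating sum of $f$ over every $r$-cube with $r>e$ is zero. As faces of cubes are cubes, this means that for each cube $q$ the function $f\circ q$ is a polynomial of degree $\le e$ in $\varepsilon$. Consequently, a product of functions of degrees $\le e$ and $\le e'$ has degree $\le e+e'$. Composing with a cubical map does not raise the degree. Composing with a surjective homomorphism does not change it, because cubes can be lifted.

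Put $P_n=F_k/\Gamma_{n+1}(F_k)$, and write $M_n$ for its central subalgebra $M_n(F_k)$. Functions on $P_n$ will also be viewed as functions on $P_{n+1},\dots,P_c=F_k$.

\begin{lemma}\label{lem:coord}
For $1\le n\le c$ there is a map $\xi_n\colon P_n\to M_n\otimes\Q$, whose coordinates have degree $\le n$, such that
\begin{equation}\label{eq:coord}
  \xi_n(0)=0,\qquad\xi_n(m+w)=m+\xi_n(w)\quad(m\in M_n,\ w\in P_n).
\end{equation}
Every function of degree $\le e$ on $P_n$ is a polynomial in the coordinates of $\xi_1,\dots,\xi_n$, of degree bounded in terms of $e$ and $n$.
\end{lemma}

\begin{proof}
Define the iterated difference of an $r$-cube $q$ in $A$ by $\Delta q=q$ for $r=0$, and
\[
  \Delta q=d\bigl(\Delta(q|_{\varepsilon_r=1}),\Delta(q|_{\varepsilon_r=0})\bigr).
\]
It is $0$ when $q$ is independent of some $\varepsilon_i$. So $\Delta q$ is the value of a term which vanishes when any one of the tuples $a^i$ is zero, and $\Delta q\in\Gamma_r(A)$ by Lemma~\ref{lem:degree}(1). When $q$ takes its values in an abelian subalgebra, $\Delta q$ is their alternating sum.

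For $w\in P_n$, the map $\varepsilon\mapsto\psi_{\varepsilon_1+\dots+\varepsilon_n}(w)$ is an $n$-cube, since it is obtained by substituting $s(\varepsilon_1x_i,\dots,\varepsilon_nx_i)$ for $x_i$ in $w$. Let $\rho(w)\in M_n$ be its iterated difference. The map $\rho$ is a term operation applied to the homomorphisms $\psi_0,\dots,\psi_n$, hence is cubical. If $q$ is an $r$-cube with $r>n$, the alternating sum of $\rho\circ q$ is therefore $\Delta(\rho\circ q)\in\Gamma_r(P_n)=0$. By (C2) and Lemma~\ref{lem:degree}(2),
\[
  \rho(m+w)=\sum_j(-1)^{n-j}\binom njj^n\,m+\rho(w)=n!\,m+\rho(w).
\]
We take $\xi_n=\rho/n!$.

The last assertion is proved by induction on $n$, starting from $P_0=0$. Let $m_1,\dots,m_h$ be a basis of $M_n$, and let $t_1,\dots,t_h$ be the corresponding coordinates of $\xi_n$. The commuting operators $\partial_if(w)=f(m_i+w)-f(w)$ do not raise the degree. Any product of $e+1$ of them kills a function $f$ of degree $\le e$, because $\varepsilon\mapsto(\sum_j\varepsilon_jm_{i_j})+w$ is a cube.

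Suppose that $f$ has finite degree and is killed by all products of $r+1$ operators. For a multi-index $\alpha$ with $|\alpha|=r$, the function $\partial^\alpha f$ is invariant under $M_n$. It thus comes from $P_{n-1}$, and is a polynomial in $\xi_1,\dots,\xi_{n-1}$ by induction. The function
\[
  f-\sum_{|\alpha|=r}(\partial^\alpha f)\,t^\alpha/\alpha!
\]
is killed by all products of $r$ operators, and its degree exceeds that of $f$ by at most $nr$. Applying this step for $r=e,e-1,\dots,0$ gives the result, with a bound depending only on $e$ and $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forms}]
By Lemma~\ref{lem:form}, it remains to embed the clone of a Witt variety as a form.

\emph{A polynomial clone.} Put $E_k=\bigoplus_{n\le c}M_n(F_k)\otimes\Q$ and $\xi=(\xi_1,\dots,\xi_c)\colon F_k\to E_k$. By \eqref{eq:coord} and (C2), two elements $w,w'$ have the same image in $P_{n-1}$ if and only if $\xi_j(w)=\xi_j(w')$ for $j<n$. Moreover, as $w'$ varies subject to this condition, $\xi_n(w')-\xi_n(w)$ runs through the lattice $M_n$. Hence $\xi$ is injective with Zariski dense image, and we regard it as an inclusion.

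The substitution map $F_l\times F_k^l\to F_k$ is cubical in each of its $l+1$ arguments separately. By Lemma~\ref{lem:coord}, its coordinates are polynomials of bounded degree in each argument separately, and so, by interpolation, they are polynomials. It thus extends to a polynomial map $E_l\times E_k^l\to E_k$. By density these maps make $E$ a clone, in which $E_1$ is the multiplicative monoid $\Q$.

\emph{Linearization.} Write $t\cdot w$ for the unary operation $t\in\Q$ applied to $w\in E_k$. For an integer $t$, the function $\xi_n(t\cdot w)-t\xi_n(w)$ on $P_n$ has finite degree, and is invariant under $M_n$ by (C2). By Lemma~\ref{lem:coord} it is a polynomial in $\xi_1(w),\dots,\xi_{n-1}(w)$, and it vanishes at $w=0$. Its dependence on $t$ being polynomial, the same is true for all $t\in\Q$. It follows that
\[
  \Log w=\frac{\partial}{\partial t}(t\cdot w)\Big|_{t=0}
\]
has as $n$-th component $\xi_n(w)$ plus a polynomial, without constant term, in the preceding coordinates. So $\Log$ is a polynomial automorphism of $E_k$, and its components again satisfy \eqref{eq:coord}. By the chain rule, $\Log(t\cdot w)=t\Log w$.

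We use these new coordinates to define the vector space structure of $E_k$, so that $t\cdot w=tw$. For fixed $v\in E_k^l$, the map $w\mapsto w(v)$ is polynomial and commutes with scalars. It is therefore linear.

\emph{The grading.} The linear maps $w\mapsto w(t_1x_1,\dots,t_kx_k)$ depend polynomially and multiplicatively on $(t_1,\dots,t_k)$, and so define a grading of $E_k$ by multidegree. The span $E_k^{\ge n}$ of $\Gamma_n(F_k)$ is the subspace on which the first $n-1$ components vanish. By Lemma~\ref{lem:degree}(2), $\psi_2$ acts on $E_k^{\ge n}/E_k^{\ge n+1}=M_n\otimes\Q$ as $2^n$. Hence the part $E_k^n$ of total degree $n$ is a complement of $E_k^{\ge n+1}$ in $E_k^{\ge n}$, and we may view $M_n$ as a lattice in $E_k^n$. By \eqref{eq:coord}, for $w\in F_k$,
\begin{equation}\label{eq:lattice}
  \{\,w'_n-w_n\mid w'\in F_k,\ w'\equiv_nw\,\}=M_n .
\end{equation}

If $w$ has multidegree $(n_1,\dots,n_l)$ and $v^i\in E_k^{\ge j_i}$, then scaling all variables by $t$ shows that $w(v)$ has no component of degree less than $\sum n_ij_i$, and that its component of this degree is $w(v^1_{j_1},\dots,v^l_{j_l})$. An operation $w$ of degree one in a variable is linear in it. Indeed $w(x+x',\dots)$ has total degree one in $x,x'$, and so is the sum of its specializations at $x'=0$ and at $x=0$.

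\emph{The bracket.} Choose $\kappa\in\Gamma_2(F_2)$ whose component $\beta=\kappa_2$ generates $M_2(F_2)\cong\Z$. As $E_1^2=0$, the operation $\beta$ has multidegree $(1,1)$ and $\beta(x,x)=0$; so it is bilinear and alternating. By \eqref{eq:cross}, the $\beta(x_i,x_j)$ with $i<j$ are a basis of $M_2(F_k)$.

If a term satisfies $w(X,0)=0=w(0,Y)$, all its components involve both $X$ and $Y$, and $w_2$ is an integral combination of the $\beta(x,y)$ with $x\in X$ and $y\in Y$. When $X$ is replaced by elements of $\Gamma_n(F_k)$, the higher components of $w$ only contribute in degrees $\ge n+2$. Since $\kappa$ is such a term, (C1) shows that $M_{n+1}$ is generated by $\beta(M_n,M_1)$. Thus $M_n$ is the group generated by the left-normed brackets of length $n$ in the variables.

The Jacobi identity is trivial if $c=2$. If $c\ge3$, the part of $E_3$ of multidegree $(1,1,1)$ has dimension $r_3(3)=2$, and is spanned by the three cyclic permutations of $\beta(\beta(x_1,x_2),x_3)$. The relations between these form a line in $\Q^3$ which is stable under cyclic permutation. This line is spanned by $(1,1,1)$, which is the Jacobi identity.

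So $E_k$ is a $c$-nilpotent Lie algebra, generated by $x_1,\dots,x_k$, of dimension $\sum_{n\le c}W(k,n)$. It is therefore $\LL_c(k)$. The maps $w\mapsto w(v)$ are Lie homomorphisms, so $E=\LL_c$ as a clone. Since $M_n=\Lie_n(k)$, equation \eqref{eq:lattice} says that the $F_k$ constitute a form.
\end{proof}

\section{The comparison of two forms}\label{sec:comparison}

In this section $T$ is a form of finite class $c$, with $s,d,\kappa$ as in Lemma~\ref{lem:form}. Let $2\le n\le c$, and let $B$ be an abelian group. A \emph{derivation of degree $n$} is a family of maps $D\colon T(k)\to\As_n(k)\otimes B$ such that
\begin{equation}\label{eq:der}
  D\bigl(w(v^1,\dots,v^l)\bigr)=D(w)(\bar v^1,\dots,\bar v^l)+\sum_i\bar w_i\,D(v^i).
\end{equation}
This implies that $D$ vanishes on $0$ and on the variables. For a linear form $b=\sum b_ix_i$ we put
\[
  \Phi_n(b)=\Bigl(\sum_ib_ix_i\Bigr)^n-\sum_ib_ix_i^n .
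\]

\begin{lemma}\label{lem:der}
Let $D$ be a derivation of degree $n$ which vanishes on $T^{\ge n}$.
\begin{enumerate}
\item $D$ vanishes on $T^{\ge2}$.
\item If $D$ takes its values in the groups $\Lie_n(k)\otimes B$, then there is $\alpha\in B$ such that $D(w)=\Phi_n(\bar w)\otimes\alpha$ for all $w$. Moreover $n\alpha=0$, and $\alpha=0$ unless $n$ is prime.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{eq:der} to $s(0,y)=y$ gives $D(s)(0,y)=0$. Hence
\begin{equation}\label{eq:additive}
  D(s(u,w))=D(u)+D(w)\qquad\text{for }u\in T^{\ge2}(k),\ w\in T(k).
\end{equation}
To a word $I=x_{i_1}\cdots x_{i_n}$ we attach the linear substitution $\varphi_I\colon x_i\mapsto\sum_{h\colon i_h=i}y_h$. The coefficient of $I$ in any $f\in\As_n(k)\otimes B$ is the coefficient of $y_1\cdots y_n$ in $\varphi_I(f)$.

(1) Suppose that $D$ vanishes on $T^{\ge j+1}$, where $2\le j<n$. If $u,u'\in T^{\ge j}(k)$ have the same component of degree $j$, then $u=s(d(u,u'),u')$ and \eqref{eq:additive} give $D(u)=D(u')$. So $D(u)=D_j(u_j)$ for maps $D_j\colon\Lie_j(k)\to\As_n(k)\otimes B$. These are additive by \eqref{eq:additive}, and they commute with integral linear substitutions by \eqref{eq:der}.

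As $j<n$, the element $\varphi_I(u_j)$ is an integral combination of Lie monomials each of which omits some $y_h$. The image of such a monomial under $D_j$ is fixed by $y_h\mapsto0$, and so does not involve $y_1\cdots y_n$. All coefficients of $D(u)$ are thus zero, and (1) follows by descending induction.

(2) By (1) and \eqref{eq:additive}, $D(w)$ only depends on $\bar w$, and we write it as $D(\bar w)$. Since $\Lie_n(1)=0$, it is zero on the multiples of a variable. For an integral linear substitution $\varphi$, equation \eqref{eq:der} reads
\[
  D(\varphi b)=\varphi D(b)+\sum_ib_iD(\varphi x_i).
\]
For a linear form $b'=\sum b'_hy_h$, let $\nu(b')$ be the coefficient of $y_1\cdots y_n$ in $D(b')$, and put $\alpha=\nu(y_1+\dots+y_n)$. Taking $\varphi$ diagonal gives $\nu(b')=b'_1\cdots b'_n\alpha$. Taking $\varphi=\varphi_I$, we find that the coefficient of $I$ in $D(b)$ is $\nu(\varphi_Ib)-\sum_ib_i\nu(\varphi_Ix_i)$. This is $(b_i^n-b_i)\alpha$ when $I=x_i^n$, and $b_{i_1}\cdots b_{i_n}\alpha$ otherwise. Hence $D(b)=\Phi_n(b)\otimes\alpha$.

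Let $g$ be the greatest common divisor of the coordinates of $\Phi=\Phi_n(x+y)$ in the free abelian group $\As_n(2)/\Lie_n(2)$. Then $g\alpha=0$, and $\Phi$ is a Lie element modulo $g$. Its part of degree one in $y$, namely $\sum_ix^iyx^{n-1-i}$, is therefore congruent to a multiple of
\[
  [\dots[[y,x],x],\dots,x]=\sum_i(-1)^i\binom{n-1}{i}x^iyx^{n-1-i}.
\]
Thus $\binom{n-1}{i}\equiv(-1)^i$ modulo $g$, and $g$ divides $\binom ni$ for $0<i<n$. So either $g=1$, or $g$ is a prime $p$ and $n=p^h$.

In the latter case we compute in $\F_p\langle x,y\rangle$. By Jacobson's formula, $(u+v)^p-u^p-v^p$ is a Lie polynomial of degree $p$ in $u$ and $v$. Also, brackets of $p^i$-th powers of Lie elements are Lie elements. Induction on $h$ then gives
\[
  \Phi=S_1^{p^{h-1}}+S_2^{p^{h-2}}+\dots+S_h ,
\]
where the $S_i$ are Lie elements and $S_1=\Phi_p(x+y)\ne0$. By the Poincar\'e--Birkhoff--Witt theorem, $\Phi$ has filtration degree exactly $p^{h-1}$ in the enveloping algebra of the free Lie algebra. As it is a Lie element, $h=1$.
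\end{proof}

Derivations will mainly arise as follows. Let $T'$ be an $R$-form of class $c$, and let $\lambda\in\Z$. Suppose that for each $w\in T$ there is $w'\in T'$ with $\sigma_\lambda w\equiv_nw'$; this is always so for $n=2$. Then
\begin{equation}\label{eq:difference}
  D(w)=(\sigma_\lambda w-w')_n\ \in\ \Lie_n(k)\otimes\Q/R
\end{equation}
does not depend on the choice of $w'$. It is a derivation by \eqref{eq:variation}, and it vanishes on $T^{\ge n}$, where one can take $w'=0$. If $D=0$, then each $w'$ can be chosen so that $\sigma_\lambda w\equiv_{n+1}w'$.

\begin{lemma}\label{lem:invariant}
Let $p\le c$ be a prime. The elements of $T$ are $p$-integral in degrees less than $p$, and there is a unique $a_p(T)\in\F_p$ such that, for all $w\in T(k)$,
\[
  w_p\equiv\frac{a_p(T)}{p}\,\Phi_p(\bar w)\pmod{\As_p(k)\otimes\Zp}.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:difference} with $\lambda=1$, taking for $T'$ the Lie polynomials with coefficients in $\Zp$. The group $\Q/\Zp$ is $p$-primary. By Lemma~\ref{lem:der}(2) we get $D=0$ successively for all $n<p$, and for $n=p$ we get the stated formula. Uniqueness follows by taking $w=s$.
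\end{proof}

\begin{proposition}\label{prop:morphisms}
Let $T$ and $T'$ be forms of class $c$. The morphisms of clones $T\to T'$ are exactly the restrictions of the maps $\sigma_\lambda$ for which $\lambda\in\Z$ and
\begin{equation}\label{eq:lambda}
  a_p(T')=\lambda^{p-1}a_p(T)\qquad\text{for all primes }p\le c .
\end{equation}
In particular, forms with the same invariants are equal, and isomorphic forms have the same invariants.
\end{proposition}

\begin{proof}
Assume \eqref{eq:lambda}. We show that \eqref{eq:difference}, with $R=\Z$, vanishes successively for $n=2,\dots,c$, which proves that $\sigma_\lambda T\subseteq T'$. By Lemma~\ref{lem:der}(2), the only case to consider is that of a prime $n=p$, with $\alpha\in\frac1p\Z/\Z$. By Lemma~\ref{lem:invariant} and \eqref{eq:lambda}, $D(s)$ becomes zero modulo $\Zp$. Hence $\alpha=0$.

Conversely, let $\varphi\colon T\to T'$ be a morphism. The linear part of $\varphi(s)$ is $x+y$, because $s(x,0)=x=s(0,x)$. So $\varphi$ is additive on $T(1)=\Z x$, and is the identity there. It follows that $\varphi$ preserves linear parts. In particular $\varphi(\kappa)\in T'^{\ge2}(2)$, so that $\varphi(\kappa)_2=\lambda[x,y]$ for an integer $\lambda$.

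Suppose that $\varphi(w)\equiv_n\sigma_\lambda w$ for all $w$, where $2\le n\le c$. Then $D(w)=(\varphi(w)-\sigma_\lambda w)_n$ is a derivation with values in the groups $\Lie_n(k)\otimes\Q$. For $w\in T^{\ge n}(k)$, formula \eqref{eq:width} gives $D(w)=\sum_iD(\kappa)(\bar u^i,x_i)$, with $u^i\in T^{\ge n-1}(k)$. If $n=2$ this is zero, as $D(\kappa)=0$ by the choice of $\lambda$. If $n\ge3$ it is zero as well, since $\bar u^i=0$ and $\Lie_n(1)=0$. The group $\Q$ being torsion-free, Lemma~\ref{lem:der}(2) gives $D=0$. By induction $\varphi=\sigma_\lambda$, and \eqref{eq:lambda} follows from Lemma~\ref{lem:invariant} applied to $\sigma_\lambda s$.

For the last assertions, take $\lambda=1$ in both directions, and note that an isomorphism has $\lambda=\pm1$, so that $\lambda^{p-1}=1$ in $\F_p$.
\end{proof}

\section{The $c$-nilpotent case}\label{sec:class}

Call a family $a=(a_p)\in\prod_{p\le c}\F_p$ \emph{admissible} when $a_p\in\{0,1\}$ for all $p$ with $2p\le c$. Represent each $a_p$ by an integer between $0$ and $p-1$, and let $\ell$ be the series \eqref{eq:log}; the values chosen for $p>c$ do not affect it in degrees $\le c$.

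The elements $X_i=\ell^{-1}(x_i)$ are a second system of free generators of the truncated algebra $\A_c(k)$. For $w\in\LL_c(k)$ let
\[
  w^\flat=\ell^{-1}\bigl(w(\ell(X_1),\dots,\ell(X_k))\bigr),
\]
regarded as a polynomial in the $X_i$. The map $w\mapsto w^\flat$ respects substitution. Hence, for a subring $R$ of $\Q$, the sets
\[
  T_a^R(k)=\{\,w\in\LL_c(k)\mid w^\flat\text{ has its coefficients in }R\,\}
\]
form a subclone of $\LL_c$. We write $T_a=T_a^\Z$, and $\N_c(a)$ for the variety with clone $T_a$.

\begin{theorem}\label{thm:class}
Let $c\ge2$ be an integer. For each admissible family $a$, the variety $\N_c(a)$ is a Witt variety of class $c$. Every Witt variety of class $c$ is term equivalent to one of these, and no two of them are equivalent as categories. The $c$-nilpotent groups correspond to $a=(1,\dots,1)$, and the $c$-nilpotent Lie rings to $a=(0,\dots,0)$.
\end{theorem}

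In particular their number is \eqref{eq:count}. Two more lemmas are needed for the proof, one for the existence and one for the obstruction.

\begin{lemma}\label{lem:existence}
If $a$ is admissible, then $T_a$ is a form, and $a_p(T_a)=a_p$ for all $p\le c$.
\end{lemma}

\begin{proof}
If $w\equiv_nw'$, then $w^\flat\equiv_nw'^\flat$, and their difference in degree $n$ is $(w_n-w'_n)(X_1,\dots,X_k)$. For $w,w'\in T_a^R(k)$ it follows that $w_n-w'_n\in\Lie_n(k)\otimes R$. Consider the following extension property:
\begin{itemize}
\item[(E$_R$)] if $2\le n\le c$, $w\in\LL_c(k)$, and $w^\flat$ has its coefficients in $R$ in degrees less than $n$, then $(w^\flat)_n\in\Lie_n(k)\otimes\Q+\As_n(k)\otimes R$.
\end{itemize}
If it holds, such a $w$ can be corrected in degrees $n,n+1,\dots$ to an element of $T_a^R$, and the correction in degree $n$ can be altered by any element of $\Lie_n(k)\otimes R$. So $T_a^R$ is an $R$-form. Conversely, if $T_a^R$ is an $R$-form, successive approximation gives $u\in T_a^R$ with $u\equiv_nw$, and (E$_R$) follows.

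The conclusion of (E$_R$) says that the image of $(w^\flat)_n$ in $(\As_n(k)/\Lie_n(k))\otimes\Q$ has its coordinates in $R$. To prove (E$_\Z$), it therefore suffices to prove (E$_R$) for each $R=\Zp$. There are three cases.

If $p>c$ or $a_p=0$, then $\ell$ is $p$-integral in degrees $\le c$. So $T_a^R$ consists of the Lie polynomials with coefficients in $R$, and is an $R$-form.

If $a_p=1$, then $\exp\ell(X)-1$ is an invertible power series over $R$, by Lemma~\ref{lem:honda}. So $w\in T_a^R$ exactly when $e^w$, written in the $X_i$, has its coefficients in $R$. Thus $T_a^R(k)$ is a group for the product $\log(e^ue^w)$. It is stable under multiplication by $R$, since $\binom rj\in R$ for $r\in R$. Products of multiples of iterated group commutators then provide elements with any prescribed leading term in $\Lie_n(k)\otimes R$, and multiplying by them shows that $T_a^R$ is an $R$-form.

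In the remaining case $p\le c<2p$. Let $\delta\colon\A_c(k)\to\A_c(k)\otimes\A_c(k)$, taken modulo total degree greater than $c$, be the coproduct for which the $x_i$ are primitive. Lie elements are primitive, so for $z=w^\flat$ we have
\begin{equation}\label{eq:grouplike}
  \delta(z)=G(z\otimes1,1\otimes z).
\end{equation}
This applies in particular to the $X_i$, and so $\delta$ preserves integrality by Lemma~\ref{lem:honda}. Let $w$ be as in (E$_R$), put $y=z_n$, and let $\delta_0$ be the coproduct for which the $X_i$ are primitive. In degree $n$, equation \eqref{eq:grouplike} shows that $\delta_0(y)-y\otimes1-1\otimes y$ has its coefficients in $R$.

We now use the Dynkin operator. Let $S$ be the antipode of $\delta_0$, let $N_i$ multiply each word by its degree in $X_i$, and put $\tau_i(u\otimes v)=S(u)N_i(v)$. The map $\theta_i=\tau_i\delta_0$ satisfies $\theta_i(X_j)=N_i(X_j)$, and $\theta_i(uX_j)=[\theta_i(u),X_j]$ for a non-empty word $u$. Its values are thus Lie elements. Applying $\tau_i$, we see that $\theta_i(y)-N_i(y)$ has its coefficients in $R$. Every multihomogeneous component of $y$ with some partial degree prime to $p$ therefore lies in $\Lie_n(k)\otimes\Q+\As_n(k)\otimes R$.

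Since $n<2p$, the only other components are the multiples of the $X_i^p$, for $n=p$. Sending the other variables to zero turns $z$ into $\ell^{-1}(r\ell(X_i))$, with $r=\bar w_i\in R$. Its coefficient in degree $p$ is congruent modulo $R$ to $a_p(r-r^p)/p$, which belongs to $R$. This proves (E$_R$).

Finally, let $w\in T_a(k)$, so that $w=\ell\bigl(w^\flat(\ell^{-1}(x_1),\dots,\ell^{-1}(x_k))\bigr)$. In degree $p$, the only contributions which may fail to be $p$-integral come from the coefficients of degree $p$ of $\ell$ and $\ell^{-1}$. They add up to $\frac{a_p}{p}\Phi_p(\bar w)$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
If $T$ is a form of finite class $c\ge2p$, then $a_p(T)^2=a_p(T)$.
\end{lemma}

\begin{proof}
After truncation we may assume that $c=2p$. Let $a$ be the family of invariants of $T$, and define $\ell$ and $w^\flat$ accordingly. By induction on $p$, the family $a$ is admissible for the class $2p-1$. By Lemma~\ref{lem:existence} and Proposition~\ref{prop:morphisms}, the truncation of $T$ to this class is $T_a$. In other words, $w^\flat$ is integral in degrees less than $2p$, for every $w\in T$.

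Let $D(w)\in\As_{2p}(k)\otimes\Q/\Z$ be the class of $(w^\flat)_{2p}$. By \eqref{eq:variation} this is a derivation of degree $2p$, and it vanishes on $T^{\ge2p}$. Lemma~\ref{lem:der}(1) gives $D(\kappa)=0$. So
\[
  z=\kappa^\flat=XY-YX+\cdots
\]
has integer coefficients up to degree $2p$.

We compute the Verschiebung of $z$ in two ways. Work in the $p$-th tensor power of $\Z\langle X,Y\rangle$, modulo total degree greater than $2p$, and write $z^{(j)}$ for $z$ placed in the $j$-th factor. As in \eqref{eq:grouplike}, the iterated coproduct $\delta_p$ satisfies
\[
  \delta_p(z)=G_p(z^{(1)},\dots,z^{(p)}),\qquad G_p(Z_1,\dots,Z_p)=\ell^{-1}\Bigl(\sum_j\ell(Z_j)\Bigr),
\]
and the same holds for $X$ and $Y$. The series $G_p$ is integral and symmetric. Its coefficient $\gamma$ at $Z_1\cdots Z_p$ is $p!$ times the coefficient of degree $p$ of $\ell^{-1}$. By Wilson's theorem,
\[
  \gamma\equiv-(p-1)!\,a_p\equiv a_p\pmod p .
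\]

For a tensor $f$ invariant under cyclic permutation of the factors, put
\[
  V(f)=\sum_uf_{u\otimes\dots\otimes u}\,u\ \in\ \F_p\langle X,Y\rangle/(\text{degree}>2),
\]
where $u$ runs through the words of length at most two and $f_{u\otimes\dots\otimes u}$ is the coefficient of $u\otimes\dots\otimes u$. The map $V$ is a ring homomorphism. Indeed, the coefficient of $u\otimes\dots\otimes u$ in a product is a sum over $p$-tuples of factorizations of $u$, and the non-constant tuples fall into orbits of $p$ equal terms.

We have $V(\delta_pX)=\gamma X+\gamma'X^2$ and $V(\delta_pY)=\gamma Y+\gamma'Y^2$ for some $\gamma'$. Since $\delta_p(z)=z(\delta_pX,\delta_pY)$, the coefficient of $XY$ in $V(\delta_pz)$ is $\gamma^2$. On the other hand, the word $XY$ occurs in $z^e$ only for $e=1$, so the coefficient of $XY\otimes\dots\otimes XY$ in $G_p(z^{(1)},\dots,z^{(p)})$ is $\gamma$. Hence $\gamma^2\equiv\gamma$ modulo $p$.
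\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Each $\N_c(a)$ is a Witt variety, by Lemma~\ref{lem:existence} and Proposition~\ref{prop:forms}. By the same proposition, the clone of any Witt variety of class $c$ is isomorphic to a form $T$. The family $a$ of its invariants is admissible by Lemma~\ref{lem:obstruction}, and $T=T_a$ by Proposition~\ref{prop:morphisms}.

An equivalence of categories between $\N_c(a)$ and $\N_c(b)$ restricts to the abelian objects, that is, to a self-equivalence of the category of abelian groups. It therefore preserves $\Z=F_1$, which represents the forgetful functor. So the two clones are isomorphic, and $a=b$ by Proposition~\ref{prop:morphisms}.

For $a=(0,\dots,0)$ we can take $\ell(X)=X$, and we obtain the integral Lie polynomials. For $a=(1,\dots,1)$ we can take $\ell(X)=-\log(1-X)$, so that $w^\flat=1-e^{-w}$. Then $T_a$ contains the form consisting of the logarithms of group words. The two forms thus have the same invariants, and coincide.
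\end{proof}

\begin{remark}\label{rem:local}
We have $T_a=\bigcap_pT_a^{\Zp}$. The proof of Lemma~\ref{lem:existence} shows that $T_a^{\Zp}$ is the clone of $c$-nilpotent Lie algebras over $\Zp$ when $a_p=0$. When $a_p=1$ it is generated by the group law and by the powers with exponent in $\Zp$, and so it is the clone of $p$-local $c$-nilpotent groups. The absence of an invariant for $p>c$ is the Lazard correspondence \cite{Laz54}.
\end{remark}

Although it was not assumed, algebraic coherence is a consequence of Witt's formula in finite class. The description of the relative central extensions given in \cite[Theorem~5.2]{GGV} thus applies to all the varieties $\N_c(a)$.

\begin{proposition}
Every Witt variety of class $c$ is algebraically coherent.
\end{proposition}

\begin{proof}
Write $B\flat X$ for the kernel of $B+X\to B$. By \cite[Section~3]{CGVdL}, we have to show that $B\flat(X+Y)$ is always generated by the images of $B\flat X$ and $B\flat Y$. We identify the clone with a form. An element of $B\flat(X+Y)$ is the value of a term $w(b,x,y)$ on tuples from $B$, $X$ and $Y$. Replacing $w$ by $d(w(b,x,y),w(b,0,0))$, which has the same value, we may assume that $w(b,0,0)=0$ is an identity.

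In the free algebra, let $J$ be the subalgebra generated by the terms $u(b,x)$ and $u(b,y)$ with $u(b,0)=0$. It suffices to show that $w\in J$. The leading term of $w$ lies in the ideal of the free Lie ring generated by the variables $x$ and $y$. As a subring, this ideal is generated by the left-normed brackets of one of these variables with any number of the variables $b$. Using $\kappa$, $s$ and $d$, we can therefore find $u\in J$ with the same leading term as $w$. The term $d(w,u)$ vanishes for $x=y=0$ and starts in a higher degree. By descending induction it lies in $J$, and so does $w=s(d(w,u),u)$.
\end{proof}

\section{The characterization}

For a set of primes $\pi$, write $\N_c(\pi)$ for the variety $\N_c(a)$ with $a_p=1$ for $p\in\pi$ and $a_p=0$ otherwise. Let $\V_\pi$ be the variety whose clone consists of the series $w\in\LL_\infty(k)$ for which $w^\flat$ has integer coefficients, with the same choice of the $a_p$. This is the theory described in the introduction.

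\begin{theorem}\label{thm:main}
A semi-abelian variety $\V$ satisfies Witt's formula if and only if there is a set of primes $\pi$ such that $\Nil_c(\V)$ is term equivalent to $\N_c(\pi)$ for every $c\geq 2$. The set $\pi$ is unique, and the category of nilpotent algebras of $\V$ is isomorphic to that of $\V_\pi$, compatibly with the forgetful functors. Every set of primes occurs: $\V_\pi$ is semi-abelian, and $\Nil_c(\V_\pi)=\N_c(\pi)$.
\end{theorem}

\begin{proof}
The family attached to $\pi$ is admissible for every $c$, so the property (E$_\Z$) holds in all degrees. The clone of $\V_\pi$ is therefore a form of class $\infty$, whose truncations are the clones of the $\N_c(\pi)$. Lemma~\ref{lem:form} now gives the last assertion.

Suppose that $\V$ satisfies Witt's formula. By Theorem~\ref{thm:class}, the clone of $\Nil_c(\V)$ is isomorphic to a unique form $T^c$. By Lemma~\ref{lem:form}, the truncation of $T^{c+1}$ to class $c$ is also isomorphic to the clone of $\Nil_c(\V)$, and so it is $T^c$. Hence $a_p(T^c)$ does not depend on $c\ge p$. Taking $c=2p$ shows that it is $0$ or $1$. The set $\pi$ of the primes at which it is $1$ has the required property, and no other set does. The converse is immediate from Theorem~\ref{thm:class}.

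By Proposition~\ref{prop:morphisms} there are exactly two isomorphisms from the clone of $\Nil_c(\V)$ to $T^c$. They differ by $\sigma_{-1}$, and so are distinguished by their truncations to class two. Fixing one isomorphism in class two thus selects a compatible family for all $c$, and this gives the isomorphism between the categories of nilpotent algebras.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:galois}, the theorem applies to every algebraically coherent semi-abelian variety whose abelian algebras are the abelian groups, and in which the Galois groups of the $\Z^k$ relative to the subcategories $\Nil_n$ are isomorphic to those computed in the category of groups. No naturality of these isomorphisms is required. The conclusion concerns the nilpotent algebras only, as it must: the hypothesis only depends on the subvarieties $\Nil_c(\V)$.
\end{remark}

In a variety satisfying Witt's formula, each element $x$ of a nilpotent algebra has a well-defined \emph{$p$-th power}, namely $px=s(x,\dots,x)$. These powers detect the set $\pi$.

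\begin{corollary}\label{cor:groups}
Let $\V$ be a semi-abelian variety.
\begin{enumerate}
\item The varieties $\Nil_c(\V)$ are term equivalent to those of $c$-nilpotent groups, for all $c$, if and only if $\V$ satisfies Witt's formula and, for every prime $p$, there is a nilpotent algebra whose $p$-th powers do not form a subalgebra.
\item They are term equivalent to those of $c$-nilpotent Lie rings, for all $c$, if and only if $\V$ satisfies Witt's formula and, for every prime $p$, the $p$-th powers form a subalgebra of each nilpotent algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
The $p$-th powers form a subalgebra of each algebra of $\N_c(a)$ exactly when, for every $w\in T_a(k)$, there is $w'\in T_a(k)$ with $w(px_1,\dots,px_k)=pw'$. This means that $\sigma_pT_a\subseteq T_a$. By Proposition~\ref{prop:morphisms} it is equivalent to $a_q=p^{q-1}a_q$ for all primes $q\le c$, hence, by Fermat's theorem, to having $p>c$ or $a_p=0$. So, in Theorem~\ref{thm:main}, the $p$-th powers form a subalgebra of every nilpotent algebra if and only if $p\notin\pi$.
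\end{proof}

\begin{corollary}
The variety $\N_c(a)$ has a group operation among its terms if and only if $a_p\in\{0,1\}$ for all $p\le c$. The variety $\V_\pi$ has one if and only if $\pi$ is empty or contains all but finitely many primes.
\end{corollary}

\begin{proof}
A group operation in $\N_c(a)$ is a morphism from the clone of groups to $T_a$. The image of a commutator in $c+1$ distinct variables vanishes when any one of them does, so it has no component of degree $\le c$ and is zero. The morphism thus factors through the clone $T_{(1,\dots,1)}$ of $c$-nilpotent groups. By Proposition~\ref{prop:morphisms}, it exists exactly when $a_p=\lambda^{p-1}$ for some integer $\lambda$ and all $p\le c$. This is equivalent to the stated condition.

For a group operation of $\V_\pi$, the integer $\lambda$ is read off in degree two and so does not depend on $c$. Hence $\pi$ is the set of primes not dividing $\lambda$. Conversely, for such a set $\pi$, all truncations of the group law $\sigma_\lambda\log(e^xe^y)$ belong to the clones of the $\N_c(\pi)$, so it is a term of $\V_\pi$.
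\end{proof}

The first variety without a group operation occurs in class three. For instance, $(a_2,a_3)=(0,-1)$ gives the clone generated inside $\LL_3$ by $0$, $-x$, $[x,y]$ and
\[
  x+y-\tfrac13\bigl([x,[x,y]]+[y,[y,x]]\bigr).
\]
By Theorem~\ref{thm:class}, it is the truncation of a form of class five, but of no form of class six.

\end{document}
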